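# A short proof of the classification of (r−1)-connected Poincaré DGCAs of degree at most 5r−3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorenza, Kawai, Lê and Schwachhöfer showed that an $(r-1)$-connected Poincaré DGCA of Hodge type and degree $n\le 5r-3$ has a minimal model with only two operations, $m_2$ and $m_3$. They also showed that it is classified by its cohomology ring and the Harrison class of $m_3$. We derive both statements from one induction, in which we prescribe the model and solve only for the map from it. Every obstruction of arity at least four is removed by a single lemma, which combines Poincaré duality with the identity $L_k=[L_1,L_{k-1}]$ in a free Lie algebra. No Hodge decomposition is needed.

## 1. The theorem

We work over a field $\mathbb F$ of characteristic zero. A DGCA is a unital, non-negatively graded, differential graded commutative algebra.

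Fix $r\ge2$. An *$(r-1)$-connected Poincaré algebra of degree $n$* is a finite-dimensional graded commutative algebra $H$ such that:

- $H^0=\mathbb F$, and $H^j=0$ for $0<j<r$;
- $H^n=\mathbb Fz$ is one-dimensional, and all products $H^j\times H^{n-j}\to H^n$ are perfect pairings.

In particular, $H^n$ is the only nonzero component of degree greater than $n-r$.

We write $\mathrm{Harr}^{3,-1}(H,H)$ for Harrison cohomology in arity $3$ and internal degree $-1$. Cochains are normalized: they vanish when an argument is $1$. For a cocycle $\mu$ of this bidegree, $H_\mu$ denotes $H$ with the operations
$$m_1=0,\qquad m_2=\text{the product},\qquad m_3=\mu,\qquad m_k=0\quad(k\ge4).$$

**Theorem.** *Let $A$ be a DGCA whose cohomology $H$ is an $(r-1)$-connected Poincaré algebra of degree $n\le5r-3$. There is a class $\kappa(A)\in\mathrm{Harr}^{3,-1}(H,H)$, depending only on $A$, with the following properties.*

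**(a)** *For every cocycle $\mu$ representing $\kappa(A)$, $H_\mu$ is a $C_\infty$-algebra, and there is a $C_\infty$-quasi-isomorphism $H_\mu\to A$ inducing the identity of $H$.*

**(b)** *Let $A'$ be another such DGCA and $\varphi\colon H(A)\to H(A')$ an isomorphism of graded algebras. The following are equivalent:*

1. *$\varphi$ carries $\kappa(A)$ to $\kappa(A')$;*
2. *$\varphi$ is induced by a zigzag of DGCA quasi-isomorphisms;*
3. *$\varphi$ is induced by a $C_\infty$-quasi-isomorphism $A\to A'$;*
4. *$\varphi$ is induced by an $A_\infty$-quasi-isomorphism $A\to A'$;*
5. *$\varphi$ carries the image of $\kappa(A)$ in Hochschild cohomology to that of $\kappa(A')$.*

**(c)** *$A$ is formal if and only if $\kappa(A)=0$. This always holds when $n\le4r-2$.*

When $A$ is of Hodge type, $\kappa(A)$ is the class $[\mu_3]$ of [FKLS], as we check in §4. The theorem therefore contains the main result of that paper: Theorems 4.1, 4.6 and 4.7 and Corollary 4.11, in the arXiv numbering.

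### Previous results and proofs

Formality for $n\le4r-2$ is due to Miller [M].

*Existence of a model with $m_k=0$ for $k\ge4$.* The proof in [FKLS] builds a finite-dimensional "small quotient algebra" from a Hodge decomposition and then analyses the trees in the homotopy transfer formula. Zhou [Z] proved an $A_\infty$ version for all ranges of dimensions, and Emprin [E] treated other coefficient fields. The shortest proofs I know are those of Fiorenza–Lê [FL] and Milivojević–Stelzig–Zoller [MSZ]. They are brief degree counts, once one has transfer along a Hodge homotopy or a cyclic minimal model.

*Classification.* These existence arguments do not compare two models with cohomologous $m_3$. That comparison involves morphism identities in arities $4$ and $5$, which take values in $H^n$ and do not vanish for degree reasons. The arXiv version of [FKLS] does not discuss these identities, and [FL] gives a detailed proof for $n\le4r-1$. I know two other routes to the full range.

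- Crowley and Nordström [CN], who first obtained a classification, use minimal Sullivan algebras and their Bianchi–Massey tensor. A spectral sequence argument [FL, Theorem 4.4] then shows that this tensor and $[\mu_3]$ determine each other.
- Lê [L] proves a more general classification for closed manifolds, using cyclic minimal models and an obstruction theory for isotopies modulo $k$.

### What is new

The contribution is the proof. It establishes (a) directly for *every* representative $\mu$. Two algebras with the same class then have the same model, so no isotopy between models has to be constructed. The argument needs no Hodge decomposition, finite-dimensional or cyclic model, tree formula, Kaledin class or Bianchi–Massey tensor. The Hodge hypothesis could already be removed using the Lambrechts–Stanley theorem [LS], but here it never arises.

The ingredients are classical. The language and the induction on word length come from Chen's formal power series connections [C]. Absorbing a top-degree term by Poincaré duality goes back to the work of Miller [M] and Stasheff [S] on Lie models. Zhou [Z] does it in the $A_\infty$ setting by means of cyclic sums.

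## 2. Notation and standard facts

Nothing in this section uses Poincaré duality or the bound on $n$. The Koszul sign rule applies throughout.

Choose a homogeneous basis $(e_i)$ of $H^+=H^{>0}$ and variables $x_i$ of degree $1-|e_i|$. Let $T$ be the free associative algebra on the $x_i$, and let $L\subset T$ be the free graded Lie algebra they generate. Word length is called *weight* and is shown by a subscript. Total degree is shown by a superscript. Since $|x_i|\le1-r$,
$$\text{the coefficients of an element of }(H\otimes L_k)^j\text{ have degree at least } j+k(r-1).\tag{1}$$

In $A\otimes T$ and $A\otimes L$ we allow formal series in the weight. If $u$ is $d$-closed, $\bar u\in H\otimes T$ denotes its cohomology class. Put
$$\tau=\sum_i e_i\otimes x_i\in(H\otimes L_1)^1 .$$

A derivation $\partial$ of $L$ extends to $T$ and acts on the second tensor factor. Giving a derivation of degree $1$ is the same as giving the element $\partial\tau\in(H\otimes L)^2$. Define $\partial_2$ and $\delta$ by
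$$\partial_2\tau=-\tfrac12[\tau,\tau],\qquad \delta=\partial_2+[\tau,-].$$
The Jacobi identity gives $\partial_2^2\tau=\frac12[[\tau,\tau],\tau]=0$, so $\partial_2^2=0$.

For a derivation $\partial$ of degree $1$ and an element $\omega=\omega_1+\omega_2+\cdots\in(A\otimes T)^1$, the *curvature* is
$$R(\partial,\omega)=d\omega+\partial\omega+\tfrac12[\omega,\omega].$$
We call $\omega$ *flat* if $R=0$. From $d\partial+\partial d=0$ and $[\omega,[\omega,\omega]]=0$ we get the Bianchi identity
$$dR+\partial R+[\omega,R]=\partial^2\omega.\tag{2}$$

**Dictionary.** Identify a $k$-linear map $f$ on $H^+$, with values in $H$ or $A$, with its generating function
$$(-1)^{(k-1)(k-2)/2}f(\tau,\dots,\tau)=\sum\pm f(e_{i_1},\dots,e_{i_k})\otimes x_{i_1}\cdots x_{i_k}.$$
A map of degree $p$ gives an element of degree $p+k$. The map vanishes on signed shuffles exactly when this element is a Lie element (Ree [R]; see also [LV, §1.3]). The usual definitions, with the signs of [K], then read as follows.

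- Up to the sign of the differential, $(H\otimes T,\delta)$ is the normalized Hochschild complex and $(H\otimes L,\delta)$ is its Harrison subcomplex. The bracket $[\tau,-]$ gives the two outer terms of the coboundary, and $\partial_2$ gives the inner terms. Harrison cochains of bidegree $(3,-1)$ form $(H\otimes L_3)^2$.
- A strictly unital minimal $C_\infty$-structure extending the product of $H$ is a derivation $\partial=\partial_2+\partial_3+\cdots$ of $L$ of degree $1$ with $\partial^2=0$. Here $\partial_k\tau=-m_k$.
- An $A_\infty$-morphism from $H^+$, with this structure, to $A$ is a flat $\omega\in(A\otimes T)^1$. It is a $C_\infty$-morphism when $\omega\in A\otimes L$. It extends to a strictly unital morphism on $H$, which induces the identity in cohomology exactly when $\bar\omega_1=\tau$.

We use two textbook facts, only to pass between the notions of equivalence in (b).

**(F1)** Let $C^*(L,\partial)$ be the Chevalley–Eilenberg DGCA. It is freely generated, as a graded commutative algebra, by the coefficients of a universal flat element. Thus a flat $\omega\in(A\otimes L)^1$ is the same as a DGCA map $C^*(L,\partial)\to A$.

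Since $L$ is free and $\partial$ has no linear part, the cohomology of $C^*(L,\partial)$ has a basis consisting of $1$ and the generators dual to the $x_i$ [FHT, Proposition 22.8, dualized]. These generators map to the coefficients of $\omega_1$. Hence the map is a quasi-isomorphism if $\bar\omega_1=\tau$.

**(F2)** A $C_\infty$-quasi-isomorphism admits a $C_\infty$-quasi-isomorphism in the opposite direction that induces the inverse map in cohomology [LV, §10.4].

## 3. Proof of the theorem

### Step 1. The use of Poincaré duality

**Lemma.** *If $k\ge3$ and $n\le(k+1)(r-1)+2$, then*
$$\delta\colon(H\otimes L_{k-1})^1\longrightarrow(H\otimes L_k)^2$$
*is surjective. In particular, this holds for all $k\ge4$ when $n\le5r-3$, and for $k=3$ when $n\le4r-2$.*

*Proof.* By (1), the coefficients of an element of $(H\otimes L_k)^2$ have degree at least $2+k(r-1)>n-r$, so they lie in $H^n$. The Jacobi identity gives $L_k=[L_1,L_{k-1}]$. Hence $(H\otimes L_k)^2$ is spanned by elements $z\otimes[x_i,y]$ of degree $2$, with $y\in L_{k-1}$ homogeneous.

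Given such an element, use duality to choose $a\in H^{n-|e_i|}$ with $e_ia=z$ and with $e_ja=0$ for all other basis elements $e_j$ of degree $|e_i|$. Then $a\otimes y$ has degree $1$, and
$$\delta(a\otimes y)=\pm\, a\otimes\partial_2y+\sum_j\pm\, e_ja\otimes[x_j,y].$$
This lies in $(H\otimes L_k)^2$, so it equals its $H^n$-component. Since $|a|<n$, that component is $\pm z\otimes[x_i,y]$. ∎

### Step 2. The class

Choose a closed $\omega_1\in(A\otimes L_1)^1$ with $\bar\omega_1=\tau$. The closed element $\partial_2\omega_1+\frac12[\omega_1,\omega_1]$ has class zero, by the definition of $\partial_2$. Write it as $-d\omega_2$ with $\omega_2\in(A\otimes L_2)^1$.

The curvature $R(\partial_2,\omega_1+\omega_2)$ then starts in weight $3$. In weights $3$ and $4$, identity (2) reads
$$dR_3=0,\qquad dR_4+\partial_2R_3+[\omega_1,R_3]=0.$$
Therefore
$$\mu_0:=\bar R_3=\overline{\partial_2\omega_2+[\omega_1,\omega_2]}\in(H\otimes L_3)^2\tag{3}$$
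is defined and satisfies $\delta\mu_0=0$. Set $\kappa(A)=[\mu_0]$. Independence of the choices is proved in Step 4.

### Step 3. Proof of (a)

Let $\mu$ be any cocycle cohomologous to $\mu_0$. Define $\partial_3$ by $\partial_3\tau=-\mu$, and put $\partial=\partial^\mu=\partial_2+\partial_3$. Then
$$\partial^2\tau=(\partial_2\partial_3+\partial_3\partial_2)\tau+\partial_3^2\tau=-\delta\mu+\partial_3^2\tau.$$
The first term is zero. The second lies in $(H\otimes L_5)^3$, which vanishes by (1) because $5r-2>n$. So $\partial^2=0$, and $H_\mu$ is a $C_\infty$-algebra.

We keep $\partial$ fixed and make $\omega$ flat one weight at a time. Start with $\omega=\omega_1+\omega_2$. Its curvature $R=R(\partial,\omega)$ vanishes in weights below $3$, and $\bar R_3=\mu_0-\mu$.

Suppose that $R$ vanishes in weights below $k$, where $k\ge3$. By (2), $dR_k=0$. Moreover,
$$\bar R_k=\delta\bar\theta\quad\text{for some closed }\theta\in(A\otimes L_{k-1})^1.$$
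For $k=3$ this holds by the choice of $\mu$, and for $k\ge4$ it holds by the Lemma.

Since $d\theta=0$ and $[\theta,\theta]$ has weight $2k-2>k$,
$$R(\partial,\omega-\theta)=R_k-\partial_2\theta-[\omega_1,\theta]+(\text{terms of weight}>k).$$
The weight-$k$ part is closed, with class $\bar R_k-\delta\bar\theta=0$. Write it as $d\eta$ with $\eta\in(A\otimes L_k)^1$. Then the curvature of $\omega-\theta-\eta$ vanishes in weights below $k+1$. Replace $\omega$ by this element and continue.

Stage $k$ changes only $\omega_{k-1}$ and $\omega_k$. So the process converges to a flat $\omega\in(A\otimes L)^1$ with $\bar\omega_1=\tau$. This is the required quasi-isomorphism $H_\mu\to A$. ∎

### Step 4. Proof of (b)

Identify $H(A')$ with $H$ by $\varphi$. Let $\mu$ and $\mu'$ be the cocycles (3) obtained from arbitrary choices in $A$ and $A'$.

**1 ⇒ 2.** By Step 3, both $A\otimes L$ and $A'\otimes L$ contain a $\partial^\mu$-flat element whose weight-one part has class $\tau$. By (F1) we get quasi-isomorphisms
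$$A\longleftarrow C^*(L,\partial^\mu)\longrightarrow A',$$
and this zigzag induces the identity of $H$.

**2 ⇒ 3 ⇒ 4.** The first implication is (F2), and the second is immediate.

**4 ⇒ 5.** Compose $H_\mu\to A$ with the given morphism. This gives a $\partial^\mu$-flat $\omega\in(A'\otimes T)^1$ with $\bar\omega_1=\tau$. Step 3 also gives a $\partial^{\mu'}$-flat $\omega'\in(A'\otimes L)^1$ with $\bar\omega_1'=\tau$.

Write $\omega_1'-\omega_1=d\beta$ with $\beta\in(A'\otimes T_1)^0$, and put $g=1+\beta$. The gauge transformation
$$\omega\longmapsto g^{-1}\omega g+g^{-1}(d+\partial^\mu)g$$
conjugates the curvature and adds $d\beta$ to $\omega_1$. So we may assume $\omega_1=\omega_1'$.

Now subtract the two flatness equations. Weight $2$ says that $\theta=\omega_2-\omega_2'$ is closed. Weight $3$ gives $\mu-\mu'=\delta\bar\theta$ in $H\otimes T$.

**5 ⇒ 1.** This is a special case of Barr's theorem [B], and has the following direct proof. Let $\rho$ send a word of length $k$ to $(-1)^{k-1}$ times its reverse, with the Koszul sign. Then
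$$\rho(uv)=-(-1)^{|u||v|}\rho(v)\rho(u),$$
so $\rho$ preserves brackets and fixes $L$ pointwise. The derivations $\rho\partial_2\rho$ and $\partial_2$ agree on the $x_i$, so they are equal. Thus $\rho$ commutes with $\delta$.

If $\mu-\mu'=\delta\xi$ with $\xi\in(H\otimes T_2)^1$, it follows that
$$\mu-\mu'=\delta\bigl(\tfrac12(\xi+\rho\xi)\bigr).$$
Finally, $\xi+\rho\xi$ lies in $H\otimes L_2$, because $x_ix_j+\rho(x_ix_j)=[x_i,x_j]$.

Applying 4 ⇒ 1 to the identity map of $A$, with two different sets of choices, shows that $\kappa(A)$ depends only on $A$. ∎

### Step 5. Proof of (c)

For the DGCA $(H,0)$ we can take $\omega_1=\tau$ and $\omega_2=0$, so $\kappa(H)=0$. By (b), $A$ is formal if and only if $\kappa(A)=0$. If $n\le4r-2$, the Lemma with $k=3$ gives $\mathrm{Harr}^{3,-1}(H,H)=0$. ∎

## 4. Two complements

**The class agrees with that of [FKLS].** Let $A=dA\oplus\mathcal H\oplus\mathcal B$ be any graded splitting with $\ker d=dA\oplus\mathcal H$, for instance a Hodge type decomposition. Identify $\mathcal H$ with $H$, and let $\pi$ be the projection onto it. Let $d^-$ be the inverse of $d\colon\mathcal B\to dA$ on $dA$, and zero on $\mathcal H\oplus\mathcal B$.

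In Step 2 we may take $\omega_1\in\mathcal H\otimes L_1$ and $\omega_2=-d^-(\omega_1^2)$. Since $\pi d^-=0$, formula (3) becomes $\mu_0=-\pi[\omega_1,d^-(\omega_1^2)]$. Under the dictionary this is
$$\mu_0(a,b,c)=\pi\bigl(d^-(ab)\,c-(-1)^{|a|}a\,d^-(bc)\bigr),$$
which is the operation $\mu_3$ of [FKLS, (4.3)]. Part (a) therefore applies to that very cocycle.

If $n\le4r-2$, this cocycle takes values in $H^n$ by (1). For a Hodge type decomposition it then vanishes identically, because $\mathcal B$ is orthogonal to $\mathcal H$.

**Higher dimensions.** Suppose instead that $n\le(\ell+1)(r-1)+2$ for some $\ell\ge3$. Then *deleting all operations $m_k$ with $k\ge\ell$ from any strictly unital minimal $C_\infty$-model of $A$ leaves a model of $A$.*

Indeed, let $(\partial,\omega)$ be the model, with $\bar\omega_1=\tau$, and put $\partial'=\partial_2+\dots+\partial_{\ell-1}$. In weights at most $\ell$ we have $(\partial')^2\tau=\partial^2\tau=0$. In higher weights $(\partial')^2\tau$ vanishes by (1). The curvature $R(\partial',\omega)$ vanishes in weights below $\ell$, and the Lemma holds for all $k\ge\ell$. So the induction of Step 3 applies from $k=\ell$ on.

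This recovers the existence of the truncated models of [Z] and [FL]. It also shows that $m_2,\dots,m_{\ell-1}$ determine the homotopy type; compare [L].
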